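\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Est}{E_{\rm st}}

\title{MIRROR DUALITY BY HOMOGENEITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Batyrev--Borisov mirror duality for
string-theoretic Hodge numbers of Calabi--Yau complete intersections in
Gorenstein toric Fano varieties. The $E$-polynomials of the two mirrors are
shown to be values of one homogeneous function at proportional points.
Neither intersection cohomology nor $g$-polynomials are needed.
\end{abstract}

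\section{Introduction}

Batyrev constructed mirror pairs of Calabi--Yau hypersurfaces from reflexive
polytopes \cite{Ba}, and Borisov extended the construction to complete
intersections by means of nef-partitions \cite{Bo}. These varieties are
usually singular, so one compares their string-theoretic Hodge numbers
\cite{BD}. Batyrev and Borisov proved the following \cite[Theorem 4.15]{BB}:
\bigskip

{\em If $V$ and $W$ are $n$-dimensional Calabi--Yau complete intersections
defined by dual nef-partitions, then}
\[
h^{p,q}_{\rm st}(V)=h^{n-p,q}_{\rm st}(W),\qquad 0\le p,q\le n.
\]

The earlier proofs known to us first obtain a combinatorial description of
these numbers and then exhibit its symmetry. In \cite{BB} the description is a
formula in recursively defined $B$-polynomials, derived from purity and the
Lefschetz theorem for intersection cohomology. Borisov and Mavlyutov
\cite{BM} simplified the formula, using an inversion identity for Stanley's
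$g$-polynomials. Stapledon \cite{Sta} removed intersection cohomology from the
underlying computation for hypersurfaces in tori; see also Katz and Stapledon
\cite{KS1}. This approach, the closest to ours, verifies a formula involving
$g$-polynomials and local $h^*$-polynomials against the algorithm of Danilov
and Khovanskii \cite{DK}. Harder and Lee \cite{HL} deduced the theorem from a
more general duality, proved by tropical degeneration of irregular Hodge
filtrations. Wang \cite{Wa} extended their duality to non-simplicial fans.

Our purpose is to show that the computation can be omitted. We use the three
inputs of the Danilov--Khovanskii algorithm: Poincar\'e duality for smooth
varieties, the weak Lefschetz theorem in a torus, and the formula for
$E(Z;1,t)$ of a hypersurface $Z$ in a torus. They give the duality directly,
with no recursion to solve, no triangulation or degeneration, and no
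invariant of posets beyond Euler's relation. The new step is to multiply the
full two-variable polynomials attached to $V$ by those attached to $W$. The
resulting sum is homogeneous, and one rescaling turns its value for $V$ into
its value for $W$.
\bigskip

The argument occupies three sections.
\bigskip

In Section 2 we show that a degree bound and a reciprocity law force an
alternating sum over dual faces to be homogeneous (Theorem \ref{homog}).
\bigskip

In Section 3 we check these two conditions for the $E$-polynomials of
hypersurfaces in tori (Proposition \ref{adm}).
\bigskip

In Section 4 we write the string-theoretic $E$-polynomial as a sum over faces
(Proposition \ref{cayley}) and deduce the duality (Theorem \ref{main}). No
result of \cite{BB} is used.

\section{Alternating sums over dual faces}

Throughout, $w=uv$, and $P^\vee(u,v)=P(u^{-1},v^{-1})$. For a cone $F$ we write
$|F|$ for its dimension and $F^\circ$ for its relative interior. The notation
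$G\le F$ means that $G$ is a face of $F$, possibly $\{0\}$ or $F$.

Let $C$ be a pointed polyhedral cone of full dimension $D$, with dual cone
$C^*$. The map $F\mapsto F^*=C^*\cap F^\perp$ is an order-reversing bijection
on faces, and $|F|+|F^*|=D$. Euler's relation says that for faces $G\le H$
\begin{equation}\label{euler}
\sum_{G\le F\le H}(-1)^{|F|}=0\qquad\mbox{unless } G=H .
\end{equation}

\begin{dfn}\label{dadm}
A family of polynomials $A_F\in\ZZ[u,v]$, indexed by the faces of $C$, is
{\em admissible} if for every $F$:

(a) the total degree of $A_F$ is at most $|F|$;

(b) $\displaystyle w^{|F|}A_F^\vee=\sum_{G\le F}(w-1)^{|F|-|G|}A_G$.
\end{dfn}

\begin{theo}\label{homog}
Let $A$ and $A'$ be admissible families on $C$ and $C^*$. For
$x=(u,v,u',v')\in(\CC^*)^4$ put
\[
\Psi(x)=\sum_{F\le C}(-1)^{|F|}A_F(u,v)\,A'_{F^*}(u',v').
\]
If $uv=u'v'$, then $\Psi(\lambda x)=\lambda^D\Psi(x)$ for all
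$\lambda\in\CC^*$.
\end{theo}

\begin{proof}
Let $x^{-1}$ be the coordinatewise inverse of $x$. The faces of $F^*$ are the
$H^*$ with $H\ge F$. Since $uv=u'v'=w$, applying (b) to both factors gives
\[
w^D\Psi(x^{-1})=\sum_{G\le F\le H}(-1)^{|F|}(w-1)^{|H|-|G|}
A_G(u,v)A'_{H^*}(u',v')=\Psi(x),
\]
because by (\ref{euler}) the sum over $F$ leaves only the terms with $G=H$.
Replace $x$ by $\lambda x$, and hence $w$ by $\lambda^2w$:
\[
\Psi(\lambda x)=\lambda^{2D}w^D\,\Psi(\lambda^{-1}x^{-1}).
\]
By (a), the polynomial $\Psi$ has degree at most $D$. So the left side contains
only powers $\lambda^j$ with $j\le D$, and the right side only powers with
$j\ge D$. Both are therefore constant multiples of $\lambda^D$.
\end{proof}

\begin{rem}
Up to normalization, (b) is Stanley's notion of an acceptable function
\cite[\S\S6--7]{St}; see also \cite[\S2]{KS2}. Playing a degree bound against a
symmetry is the usual way to prove uniqueness of Kazhdan--Lusztig polynomials,
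and the device also occurs in \cite{DK} and \cite[Proposition 2.12]{BB}. The
proof above is a relative of the argument for Stanley's inversion identity
between $g$-polynomials of dual posets \cite[\S8]{St}.
\end{rem}

\section{Hypersurfaces in tori}

For a complex variety $X$ let
\[
E(X)=E(X;u,v)=\sum_{i,p,q}(-1)^i\,h^{p,q}(H^i_c(X))\,u^pv^q .
\]
We use the following standard facts (see \cite[\S1]{DK}). The polynomial $E$
is symmetric in $u,v$, additive over stratifications and multiplicative over
products, and $E(\CC)=w$. The weights of $H^i_c(X)$ are at most $i$. If $X$ is
smooth, projective and of pure dimension $n$, then $w^nE(X)^\vee=E(X)$.

For a regular function $g$ on $X$ put
\[
\eps(X,g)=E(g^{-1}(0))-E(g^{-1}(1)).
\]
This is the familiar Hodge-theoretic analogue of an exponential sum. It is
additive in $X$, and $\eps(X\times Y,g)=\eps(X,g)E(Y)$.

Let $\Lambda$ be a lattice with a linear function $\deg:\Lambda\to\ZZ$. A cone
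$C\subset\Lambda_\RR$ is {\em Gorenstein} if it is generated by finitely many
lattice points of degree $1$. For a face $F$ of such a cone, let $\Delta(F)$
be its slice in degree $1$, and put
\begin{equation}\label{S}
S(F,t)=(1-t)^{|F|}\sum_{m\in F\cap\Lambda}t^{\deg m}
=(t-1)^{|F|}\sum_{m\in F^\circ\cap\Lambda}t^{-\deg m}.
\end{equation}
The first series converges for $|t|<1$ and the second for $|t|>1$. That the
two expressions give the same polynomial is Ehrhart--Macdonald reciprocity
\cite{Ma}.

\begin{dfn}\label{dA}
Let $f=\sum_{m\in\Delta(C)\cap\Lambda}c_mx^m$ have generic coefficients. For
$F\le C$ let $f_F$ be the sum of the terms with $m\in F$, regarded as a
function on the torus
$\widehat T_F={\rm Spec}\,\CC[\Lambda\cap\RR F]$. Set
\[
\eps_F=\eps(\widehat T_F,f_F),\qquad A_F=(-1)^{|F|}\eps_F .
\]
\end{dfn}

In particular $A_{\{0\}}=1$. For $k=|F|\ge1$, choose a monomial $y$ of $f_F$.
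Then $\widehat T_F=\CC^*\times T_F$ and $f_F=yg$, where $y$ is the coordinate on
$\CC^*$, $\dim T_F=k-1$, and $g$ is a generic Laurent polynomial on $T_F$ whose
Newton polytope is a translate of $\Delta(F)$. Let $Z_F=\{g=0\}\subset T_F$.
The two level sets of $f_F$ are isomorphic to $\CC^*\times Z_F$ and
$T_F\setminus Z_F$, so
\begin{equation}\label{eps}
\eps_F=wE(Z_F)-E(T_F).
\end{equation}
Thus $A_F$ is the mixed $h^*$-polynomial of \cite{KS1,KS2}. We shall not need
the combinatorial expression for it given there.

We quote two classical facts about $Z_F$.

\begin{theo}[Danilov--Khovanskii {\cite[\S\S3--4]{DK}}]\label{DK}
Let $k=|F|\ge1$.

{\rm (i)} For $i>k-2$ the Gysin map $H^i_c(Z_F)\to H^{i+2}_c(T_F)$ is an
isomorphism, which raises Hodge types by $(1,1)$.

{\rm (ii)} $tE(Z_F;1,t)=(t-1)^{k-1}+(-1)^kS(F,t)$.
\end{theo}

Part (i) is the weak Lefschetz theorem in a torus. Part (ii) is an Euler
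characteristic computation, which we recall in Remark \ref{chi}. By
(\ref{eps}) it says that
\begin{equation}\label{AS}
A_F(1,t)=S(F,t),
\end{equation}
and this also holds for $F=\{0\}$.

\begin{prop}\label{adm}
The family $(A_F)$ is admissible.
\end{prop}

\begin{proof}
The case $F=\{0\}$ is trivial, so let $k=|F|\ge1$.

(a) By Theorem \ref{DK}(i), the contributions of $H^i_c(Z_F)$ and
$H^{i+2}_c(T_F)$ to (\ref{eps}) cancel for $i>k-2$. For $i\le k-2$ both
contributions have degree at most $i+2\le k$, by the bound on weights.

(b) Choose a smooth projective toric compactification $X$ of $T_F$ whose fan
refines the normal fan of $\Delta(F)$, and denote its orbits by $O_\sigma$.
The polytope $\Delta(F)$ defines a base-point-free line bundle on $X$, of
which $g$ is a generic section. Let $\overline Z$ be its zero locus.

Let $Y$ be either $X$ or $\overline Z$. By Bertini's theorem, each
$Y\cap\overline O_\tau$ is empty or smooth of pure codimension $|\tau|$ in $Y$.
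Inclusion--exclusion gives
$E(Y\cap T_F)=\sum_\tau(-1)^{|\tau|}E(Y\cap\overline O_\tau)$. Apply Poincar\'e
duality to each term, and then decompose into orbits:
\[
w^{\dim Y}E(Y\cap T_F)^\vee=\sum_\tau(-w)^{|\tau|}E(Y\cap\overline O_\tau)
=\sum_\sigma(1-w)^{|\sigma|}E(Y\cap O_\sigma).
\]
By (\ref{eps}) and $w^{k-1}E(T_F)^\vee=(1-w)^{k-1}$, we obtain
\begin{align*}
w^k\eps_F^\vee&=(1-w)^k+w\cdot w^{k-2}E(Z_F)^\vee-w^{k-1}E(T_F)^\vee\\
&=(1-w)^k+\sum_\sigma(1-w)^{|\sigma|}
\bigl(wE(\overline Z\cap O_\sigma)-E(O_\sigma)\bigr).
\end{align*}
Each $\sigma^\circ$ lies in the relatively open normal cone of a unique face
$\Delta(G)$, where $\{0\}\ne G\le F$. This normal cone has dimension $k-|G|$.
The pair $(O_\sigma,\overline Z\cap O_\sigma)$ is the product of $(T_G,Z_G)$
with a torus of dimension $k-|G|-|\sigma|$. So the term indexed by $\sigma$
equals $(-1)^{|\sigma|}(w-1)^{k-|G|}\eps_G$. For fixed $G$, the signs
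$(-1)^{|\sigma|}$ add up to $(-1)^{k-|G|}$, the compactly supported Euler
characteristic of the open normal cone. Hence
\[
w^k\eps_F^\vee=\sum_{G\le F}(1-w)^{k-|G|}\eps_G ,
\]
with $(1-w)^k$ as the term for $G=\{0\}$. Multiplying by $(-1)^k$ gives (b).
\end{proof}

\begin{rem}\label{chi}
Here is the standard proof of Theorem \ref{DK}(ii). Let $B=X\setminus T_F$,
${\cal L}={\cal O}_X(\overline Z)$ and
$\Omega^p=\Omega^p_{\overline Z}(\log B)$. By Deligne's description of the
Hodge filtration, $E(Z_F;1,t)=\sum_p(-t)^p\chi(\Omega^p(-B))$. Since
$\Omega^1_X(\log B)$ is trivial, the conormal sequence is
$0\to{\cal L}^{-1}|_{\overline Z}\to{\cal O}_{\overline Z}^{\oplus(k-1)}
\to\Omega^1\to0$. So in the $K$-theory of $X$
\[
\sum_p(-t)^p[\Omega^p]=(1-t)^{k-1}\sum_{j\ge0}
\bigl([{\cal L}^{-j}]-[{\cal L}^{-j-1}]\bigr)t^j .
\]
By Serre duality and Demazure vanishing,
$\chi({\cal L}^{-j}(-B))=(-1)^{k-1}\ell_j$, where $\ell_j$ counts the lattice
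points of degree $j$ in $F$. Therefore
$E(Z_F;1,t)=(t-1)^{k-1}\sum_{j\ge0}(\ell_j-\ell_{j+1})t^j$, which is (ii).
\end{rem}

\section{Duality for nef-partitions}

Let $M$ and $N$ be dual lattices of rank $d$. Let $\Delta\subset M_\RR$ be a
reflexive polytope, $\Sigma$ its normal fan, and ${\bf X}$ the corresponding
Gorenstein toric Fano variety, with torus $T$ and orbits $O_\sigma$. Denote by
$R$ the set of primitive generators of the rays of $\Sigma$.

\begin{dfn}[\cite{Bo}]
A {\em nef-partition} is a decomposition $\Delta=\Delta_1+\dots+\Delta_r$ into
lattice polytopes such that the functions
$\varphi_i(n)=-\min_{m\in\Delta_i}\langle m,n\rangle$ take only the values $0$
and $1$ on $R$. The {\em dual nef-partition} is
$\nabla=\nabla_1+\dots+\nabla_r$, where $\nabla_i$ is the convex hull of $0$
and the $n\in R$ with $\varphi_i(n)=1$.
\end{dfn}

It is part of Borisov's construction that $\nabla$ is reflexive and that this
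decomposition is again a nef-partition. Each $\varphi_i$ is linear on the
cones of $\Sigma$, and $\varphi=\varphi_1+\dots+\varphi_r$ equals $1$ on $R$.
So every $\sigma\in\Sigma$ is Gorenstein with degree function $\varphi$.

Let $f_i$ be a generic Laurent polynomial with Newton polytope $\Delta_i$,
viewed as a section of the corresponding base-point-free line bundle on
${\bf X}$. The common zero locus of $f_1,\dots,f_r$ is the Calabi--Yau
complete intersection $V$. It is transversal to the orbits, so along
$V\cap O_\sigma$ it has the toric singularity defined by $\sigma$. The
definition of Batyrev and Dais therefore takes the following form.

\begin{dfn}[\cite{BD}]
The {\em string-theoretic $E$-polynomial} and {\em Hodge numbers} of $V$ are
given by
\[
\Est(V;u,v)=\sum_{\sigma\in\Sigma}E(V\cap O_\sigma)\,S(\sigma,w)
=\sum_{p,q}(-1)^{p+q}h^{p,q}_{\rm st}(V)\,u^pv^q .
\]
\end{dfn}

Let $C\subset\RR^r\oplus M_\RR$ be the {\em Cayley cone} of the $\Delta_i$,
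generated by the vectors $(e_i,m)$ with $m\in\Delta_i$. It has dimension
$D=d+r$, and its dual is
\begin{equation}\label{dual}
C^*=\{(b,n)\in\RR^r\oplus N_\RR:\ b_i\ge\varphi_i(n)\mbox{ for all }i\}.
\end{equation}
Since the $\varphi_i$ are linear on the cones of $\Sigma$, this cone is
generated by the $(e_i,0)$ together with the
$(\varphi_1(n),\dots,\varphi_r(n),n)$ for $n\in R$. Thus $C^*$ is the Cayley
cone of the $\nabla_i$, as observed in \cite{BB0}. Both cones are Gorenstein,
the degree being the sum of the first $r$ coordinates.

Let $(A_F)$ be the family of Definition \ref{dA} for the cone $C$ and the
function $f=y_1f_1+\dots+y_rf_r$. The next statement is a form of the Cayley
trick (compare \cite[\S6]{DK} and \cite[\S4]{BB}). We prove it by summing over
lattice points, which avoids any appeal to invariance under crepant morphisms.

\begin{prop}\label{cayley}
$\displaystyle w^r\Est(V;u,v)=\sum_{F\le C}(-1)^{|F|}A_F(u,v)\,S(F^*,w)$.
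\end{prop}

\begin{proof}
Both sides are polynomials, so we may assume $|w|>1$. All series below then
converge absolutely. For $n\in N$ let $f_{i,n}$ be the part of $f_i$ supported
on the face of $\Delta_i$ where $n$ attains its minimum. Let $V_n\subset T$ be
the common zero set of $f_{1,n},\dots,f_{r,n}$. If $n\in\sigma^\circ$, then
$V_n\cong(V\cap O_\sigma)\times(\CC^*)^{|\sigma|}$. So (\ref{S}) gives
\begin{equation}\label{sumN}
\Est(V;u,v)=\sum_{n\in N}E(V_n)\,w^{-\varphi(n)} .
\end{equation}

Now expand the right side of the proposition in the same way. A lattice point
$(b,n)\in C^*$ lies in $(F^*)^\circ$ exactly when $F=C\cap(b,n)^\perp$. In that
case
\[
f_F=\sum_{i\in I}y_if_{i,n},\qquad\mbox{where }I=\{i:\ b_i=\varphi_i(n)\}.
\]
Since $(\CC^*)^r\times T\cong\widehat T_F\times(\CC^*)^{|F^*|}$, formula
(\ref{S}) gives
\[
\sum_{F\le C}\eps_F\,S(F^*,w)=\sum_{(b,n)}
\eps\Bigl((\CC^*)^r\times T,\ \sum_{i\in I}y_if_{i,n}\Bigr)\,
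w^{-b_1-\dots-b_r}.
\]
Fix $n$ and $I$. By (\ref{dual}), each $b_i$ with $i\notin I$ runs over all
integers greater than $\varphi_i(n)$. The powers of $w$ therefore add up to
$w^{-\varphi(n)}(w-1)^{|I|-r}$. The factor $(w-1)^{|I|-r}$ cancels the unused
coordinates $y_i$, $i\notin I$, and so replaces $(\CC^*)^r$ by $(\CC^*)^I$. The
tori $(\CC^*)^I$ stratify $\CC^r$. Hence the total contribution of $n$ is
\[
w^{-\varphi(n)}\,\eps\Bigl(\CC^r\times T,\ \sum_{i=1}^ry_if_{i,n}\Bigr).
\]
Over $V_n$ the function vanishes, and $\eps$ equals $w^rE(V_n)$. Stratify
$T\setminus V_n$ by the first index $i$ with $f_{i,n}\ne0$. Over each stratum
the translation $y_i\mapsto y_i+1/f_{i,n}$ identifies the two level sets, so
$\eps$ equals $0$. Comparison with (\ref{sumN}) finishes the proof.
\end{proof}

\begin{theo}\label{main}
Let $V$ and $W$ be the generic Calabi--Yau complete intersections defined by
dual nef-partitions $\Delta=\Delta_1+\dots+\Delta_r$ and
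$\nabla=\nabla_1+\dots+\nabla_r$ of $d$-dimensional reflexive polytopes. Then
\[
\Est(V;u,v)=(-u)^{d-r}\Est(W;u^{-1},v).
\]
Equivalently, $h^{p,q}_{\rm st}(V)=h^{d-r-p,q}_{\rm st}(W)$ for all $p,q$.
\end{theo}

\begin{proof}
Let $A$ and $A'$ be the families on $C$ and $C^*$ given by the equations of
$V$ and $W$. They are admissible by Proposition \ref{adm}. Form the sum $\Psi$
of Theorem \ref{homog}. By (\ref{AS}) and Proposition \ref{cayley}, applied
first to $V$ and then to $W$,
\begin{align*}
\Psi(u,\,v,\,1,\,uv)&=(uv)^r\,\Est(V;u,v),\\
\Psi(1,\,v/u,\,1/u,\,v)&=(-1)^{d+r}(v/u)^r\,\Est(W;u^{-1},v).
\end{align*}
The sign in the second line comes from $|F|+|F^*|=d+r$. The point
$x=(1,v/u,1/u,v)$ satisfies the hypothesis of Theorem \ref{homog}, and
$ux=(u,v,1,uv)$. So the first line is $u^{d+r}$ times the second. Dividing by
$(uv)^r$ gives the theorem.
\end{proof}

\begin{exam}
Let $d=2$ and $r=1$, and let the polygon $\Delta$ have $\beta$ lattice points
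on its boundary. Then $A_F=1$ for $|F|\le1$, and $A_F=1+(l-1)w$ for the cone
over an edge of lattice length $l$. Finally $A_C=1+(\beta-3)w+(u+v)w$. When
$uv=u'v'$, all terms of degree less than $3$ cancel in $\Psi$, leaving
\[
\Psi=uv\,(u'+v'-u-v).
\]
At $(u',v')=(1,uv)$ this is $uv$ times the $E$-polynomial of an elliptic curve.
\end{exam}

\end{document}
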